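\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ao}{\operatorname{ao}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\eps}{\varepsilon}

\title[Realizers, moves and traces]{Realizers, moves and traces: counting partial orders of fixed dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A partial order has dimension at most $d$ if it is the intersection of $d$ linear orders.
We study the number of such orders on $n$ labeled points, whose asymptotics is classical for $d=2$.
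We show that for every $d$ this number is $n!^d(c_d+o(1))^n$, and we express $c_d$ as the limit of explicit finite-dimensional maximization problems.
The same constant governs the unlabeled count.
We then prove that $c_d<1$ for $d\geq 3$ and that $c_d^{1/d}$ is of order $1/d$.
Finally, we show that for $d\geq3$ the intersection of $d$ random linear orders almost surely lies in an exponentially small part of the class.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A \emph{realizer} on $[n]$ is a tuple $L=(L_1,\dots,L_d)$ of linear orders of $[n]$.
It defines the poset $P(L)$ in which $x<y$ when $x$ precedes $y$ in every $L_i$.
The \emph{dimension} of a poset, introduced by Dushnik and Miller \cite{DM}, is the least $d$ for which it arises in this way.
Thus the posets of dimension at most $d$ are the finite subsets of $\R^d$ under the coordinatewise order.
We write $p_d(n)$ for the number of posets of dimension at most $d$ on $[n]$, and $u_d(n)$ for the number of their isomorphism classes.

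The asymptotic number of all posets on $[n]$ was found by Kleitman and Rothschild \cite{KR}.
For posets of dimension two, we have the following result of El-Zahar and Sauer, and of Winkler.

\begin{theorem}[\cite{ES,W2}]\label{dimtwo}
As $n\to\infty$, we have $u_2(n)\sim n!/2$ and $p_2(n)\sim n!^2/(2\sqrt e)$.
\end{theorem}

The trivial bound $p_2(n)\leq n!^2$ is close to the truth because a typical two-dimensional poset has very few realizers.
This breaks down when $d\geq3$.
Two neighbors in one linear order can be exchanged whenever two of the other orders disagree on them, and a typical realizer has linearly many such pairs.
Alon and Scheinerman \cite{AS} proved that
\[
\log p_d(n)\sim dn\log n
\]
for every fixed $d\geq 2$.
To the best of our knowledge, the next term has remained undetermined for all $d\geq3$, and it was not known whether $(p_d(n)/n!^d)^{1/n}$ converges.
A similar gap occurs for other geometric classes.
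For example, McDiarmid and M\"uller \cite{MM} count disk graphs up to an unspecified exponential factor.

In this article we determine the missing term.
We prove that there is a constant $c_d>0$ such that
\[
p_d(n)=n!^d\,(c_d+o(1))^n\qquad\text{and}\qquad u_d(n)=n!^{d-1}(c_d+o(1))^n,
\]
and we give a variational formula for it (Theorem~\ref{main}).
The formula is a limit of finite-dimensional maxima, with an explicit rate of convergence.
We do not obtain a closed form for $d\geq 3$, but we show that
\[
c_2=1,\qquad c_d<1\ \text{ for } d\geq3,\qquad \frac1{8d}\leq c_d^{1/d}\leq\frac{4e^2}{d}.
\]

A related question concerns the \emph{random order} of Winkler \cite{W1}, which is $P(L)$ for a uniformly random realizer $L$ (see \cite{Br} for a survey).
For $d=2$, it has the same almost sure properties as a uniformly random poset of dimension at most two \cite{W2}.
We show that this fails for every $d\geq3$, and by an exponential margin (Theorem~\ref{singular}).

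Our method is to group realizers into classes, using local swaps that visibly preserve the poset.
We call these swaps \emph{moves}.
Counting linear orders up to moves is also how Bernardi \cite[Section 8]{Ber} treats deformations of the braid arrangement.
In our case the classes are counted by the theory of Cartier and Foata \cite{CF}.
The difficulty is that moves do not connect all realizers of a poset.
To control the remaining ambiguity, we add a small proportion of new elements that record the approximate positions of the old ones.
Elements of this kind go back to the lower bound in \cite{AS}.
Here they also have to carry an arbitrary poset of their own, since otherwise they would cost more than an exponential factor.

We proceed in the following order.
In Section~\ref{movesec}, we define moves and count their classes.
In Section~\ref{marksec}, we compare the number of classes with the number of posets, and in Section~\ref{mainsec} we deduce the main theorem.
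Section~\ref{estsec} contains the estimates for $c_d$, and Section~\ref{randsec} deals with random orders.

Throughout, $d\geq2$ is fixed and constants in $O(\cdot)$ depend only on $d$ unless another parameter has been fixed as well.
Logarithms are natural and $0\log0=0$.
We abbreviate
\[
p(n)=p_d(n),\qquad u(n)=u_d(n),\qquad \alpha(n)=p(n)/n!^d\leq1 .
\]
Adding a new maximum element shows that $p(n+1)\geq p(n)$.

\section{Realizers, moves and traces}\label{movesec}

\subsection{Moves}

A \emph{slicing of order $M$} divides, for each $i\in[d]$, the $n$ positions of the $i^{th}$ linear order into $M$ consecutive intervals, possibly empty, called \emph{slabs}.
The slicing is \emph{even} if every slab has size $n/M$, and \emph{balanced} if every slab has size at most $2n/M$.

Given a slicing and a realizer $L$, let $\phi_i(x)\in[M]$ be the index of the slab containing $x$ in $L_i$.
We call $\phi(x)=(\phi_1(x),\dots,\phi_d(x))$ the \emph{cell} of $x$, and $\phi$ the \emph{cell map} of $L$.
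Every map $[n]\to[M]^d$ is a cell map for exactly one slicing.
Cells are compared coordinatewise, and equal cells count as comparable.

\begin{definition}
A \emph{move} exchanges two elements that are consecutive in some $L_i$, lie in the same slab of $L_i$, and have incomparable cells.
A \emph{class} is a set of realizers that is maximal with respect to being connected by moves.
We write $q(\sigma)$ for the number of classes for the slicing $\sigma$.
\end{definition}

A move does not change the cell map.
It does not change the poset either, because two orders other than $L_i$ disagree on the exchanged elements.
Hence, for every slicing $\sigma$,
\begin{equation}\label{pq}
p(n)\leq q(\sigma).
\end{equation}

\begin{example}
Let $d=3$, $M=2$ and $L=(12|34,\ 13|24,\ 24|13)$.
The cells of $1,2,3,4$ are $(1,1,2)$, $(1,2,1)$, $(2,1,2)$, $(2,2,1)$, and $P(L)$ consists of the relations $1<3$ and $2<4$.
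The available moves exchange $1$ with $2$, or $3$ with $4$, in $L_1$.
So the class of $L$ has four members.
\end{example}

For a cell map $\phi$, let $G_{i,t}(\phi)$ be the graph on $\{x\mid\phi_i(x)=t\}$ in which two elements are adjacent when their cells are comparable.
Recall that two orderings of the vertices of a graph induce the same acyclic orientation if and only if they are related by exchanges of consecutive non-adjacent vertices.
So a class is the same thing as a cell map together with an acyclic orientation of each $G_{i,t}(\phi)$.
Writing $\ao(G)$ for the number of acyclic orientations of $G$, the number of classes with cell map $\phi$ is
\begin{equation}\label{Aphi}
A(\phi)=\prod_{i\in[d],\ t\in[M]}\ao(G_{i,t}(\phi)).
\end{equation}

We will need two standard inequalities (see, for example, \cite{KS}).

\begin{lemma}\label{aobounds}
For every graph $G$ and every vertex $x$,
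\[
(\deg x+1)\,\ao(G-x)\leq \ao(G)\leq\prod_{y}(\deg y+1).
\]
\end{lemma}

\begin{proof}
For the first inequality, fix a vertex ordering for each acyclic orientation of $G-x$ and insert $x$ into one of the $\deg x+1$ gaps between its neighbors.
For the second, note that two orientations with the same outdegrees differ on a union of directed cycles.
So an acyclic orientation is determined by its outdegrees.
\end{proof}

\subsection{Traces}

Deleting the $i^{th}$ coordinate identifies the cells of a slab with the alphabet $C=[M]^{d-1}$.
We let two letters of $C$ \emph{commute} when they are incomparable.
A \emph{trace} is a word up to exchanges of consecutive commuting letters.
The \emph{content} of a word is the vector $\bk=(k_a)_{a\in C}$ of its letter multiplicities, and $|\bk|=\sum_a k_a$.
Let $T(\bk)$ be the number of traces of content $\bk$.

Elements with the same cell form a clique in $G_{i,t}(\phi)$.
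Therefore, if the slab has $k_a$ elements in the cell $a$, then
\begin{equation}\label{aoT}
\ao(G_{i,t}(\phi))=T(\bk)\prod_{a\in C}k_a!\,.
\end{equation}

For $\lambda\in(0,\infty)^C$, define the \emph{antichain polynomial}
\[
Z_\lambda(z)=\sum_{I}(-z)^{|I|}\prod_{a\in I}\lambda_a,
\]
where $I$ runs over the antichains of $C$, including the empty one.

\begin{theorem}[\cite{CF}]\label{CF}
We have $\sum_{\bk}T(\bk)\,\lambda^{\bk}z^{|\bk|}=1/Z_\lambda(z)$ as power series in $z$.
\end{theorem}

Let $\Lambda$ be the set of $\lambda$ for which $Z_\lambda$ has no zero in $[0,1]$.
This region is familiar from the hard-core lattice gas \cite{SS}.
By Theorem~\ref{CF} and Pringsheim's theorem, $\lambda\in\Lambda$ if and only if $\sum_\bk T(\bk)\lambda^\bk$ converges.
In particular, $\lambda_a<1$ for all $a$ when $\lambda\in\Lambda$.
For $\nu\in[0,\infty)^C$, put
\[
h(\nu)=\inf_{\lambda\in\Lambda}\ \sum_{a\in C}\nu_a\log(1/\lambda_a).
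\]

\begin{lemma}\label{hlem}
The function $h$ is continuous, and for every content $\bk$ we have
\[
\log T(\bk)\leq h(\bk)=\lim_{r\to\infty}\frac1r\log T(r\bk).
\]
\end{lemma}

\begin{proof}
Number the occurrences of each letter in a word from left to right.
Two words of the same content have the same trace exactly when they order every two occurrences of non-commuting letters in the same way.
It follows that the trace of a concatenation, together with the contents of the factors, determines the traces of the factors.
This gives
\begin{equation}\label{Tineq}
T(\bk)\,T(\bl)\ \leq\ T(\bk+\bl)\ \leq\ T(\bk)\,|C|^{s}\prod_{a\in C}\binom{k_a+s}{s},\qquad s=|\bl|.
\end{equation}
Indeed, the first inequality comes from concatenation.
For the second, take a word of content $\bk+\bl$ and mark the first $l_a$ occurrences of each letter $a$.
Its trace is determined by the sequence of marked letters, the contents of the $s+1$ factors that they delimit, and the trace of the unmarked subword.

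By Fekete's lemma, $g(\bk)=\lim_r\frac1r\log T(r\bk)$ exists and is at least $\log T(\bk)$.
Extend $g$ to non-negative rational vectors by homogeneity.
By \eqref{Tineq}, $g$ is superadditive and, with $s=|\mu|$,
\[
0\leq g(\nu+\mu)-g(\nu)\leq s\log|C|+\sum_{a}\big((\nu_a+s)\log(\nu_a+s)-\nu_a\log\nu_a-s\log s\big).
\]
The right side tends to $0$ with $s$, uniformly for bounded $\nu$.
Hence $g$ extends to a continuous, concave and homogeneous function on $[0,\infty)^C$.
It remains to show that $g=h$.

If $\lambda\in\Lambda$, then $T(r\bk)\lambda^{r\bk}$ is bounded in $r$.
So $g(\nu)\leq\sum_a\nu_a\log(1/\lambda_a)$ for all $\nu$, that is, $g\leq h$.
Conversely, let $\nu$ have positive entries.
By concavity and homogeneity, there is a linear form $\mu\mapsto\sum_a\ell_a\mu_a$ that is at least $g$ everywhere and equals $g$ at $\nu$.
For $\eps>0$, put $\lambda_a=e^{-\ell_a-\eps}$.
Then $T(\bk)\lambda^\bk\leq e^{-\eps|\bk|}$, so $\lambda\in\Lambda$.
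Letting $\eps\to0$ gives $h(\nu)\leq g(\nu)$.
Since $h$ is non-decreasing in each coordinate and $g$ is continuous, this inequality extends to the boundary.
\end{proof}

\begin{example}
Let $d=3$ and $M=2$.
The only commuting letters are $12$ and $21$, so that
\[
Z_\lambda(z)=1-(\lambda_{11}+\lambda_{12}+\lambda_{21}+\lambda_{22})z+\lambda_{12}\lambda_{21}z^2 .
\]
With $s=k_{11}+k_{22}$, we have $T(\bk)=\binom{s}{k_{11}}\binom{s+k_{12}}{s}\binom{s+k_{21}}{s}$.
\end{example}

\subsection{Counting classes}

Let $W_M$ be the polytope of probability vectors $w$ on $[M]^d$ that give mass $1/M$ to each set $\{v\mid v_i=t\}$.
Write $w^{i,t}\in[0,\infty)^C$ for the restriction of $w$ to this set, and $H(w)=-\sum_v w_v\log w_v$.

\begin{definition}\label{psidef}
For $w\in W_M$, we set
\[
\Psi_M(w)=\sum_{i\in[d],\ t\in[M]}h(w^{i,t})-(d-1)H(w),\qquad \psi_M=\max_{w\in W_M}\Psi_M(w).
\]
\end{definition}

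There are no more traces than words, so $h(\nu)\leq\sum_a\nu_a\log(|\nu|/\nu_a)$.
Summing this over the slabs gives
\begin{equation}\label{psineg}
\Psi_M(w)\leq H(w)-d\log M\leq0 .
\end{equation}

\begin{proposition}\label{classcount}
Fix $M$.
For $n$ divisible by $M$, let $\sigma_n$ be the even slicing of order $M$.
\begin{enumerate}
\item We have $q(\sigma_n)\leq(n+1)^{dM^d}\,n!^d\,e^{n\psi_M}$.
\item If $w\in W_M$ is rational and $n\to\infty$ through multiples of a common denominator of its entries, then $q(\sigma_n)\geq n!^d\,e^{n\Psi_M(w)-o(n)}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Say that a cell map has \emph{type} $w$ if it puts $nw_v$ elements in each cell $v$.
There are at most $(n+1)^{M^d}$ types.
The number of cell maps of type $w$ is the multinomial coefficient $\mu=n!/\prod_v(nw_v)!$, which satisfies
\[
(n+1)^{-M^d}e^{nH(w)}\leq\mu\leq e^{nH(w)}.
\]
By \eqref{Aphi} and \eqref{aoT}, these cell maps account for
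\[
\mu\prod_v(nw_v)!^{\,d}\prod_{i,t}T(nw^{i,t})=n!^d\,\mu^{1-d}\prod_{i,t}T(nw^{i,t})
\]
classes.
Both statements now follow from Lemma~\ref{hlem}.
\end{proof}

\section{From classes to posets}\label{marksec}

Many classes can define the same poset.
In this section we show that, for large $M$, this affects the count only by a small exponential factor.

\subsection{Markers}

Suppose that each order of a realizer $L$ on $[n]$ is divided into $m+1$ consecutive \emph{blocks}, possibly empty.
Let $\beta_i(x)\in[m+1]$ be the index of the block containing $x$ in $L_i$.
We call $\beta=(\beta_1,\dots,\beta_d)$ the \emph{block map} and the pair $(P(L),\beta)$ the \emph{record}.
Let $r(n,m)$ be the number of distinct records, taken over all realizers and all such divisions.

\begin{lemma}\label{marker}
We have $r(n,m)\,p(m)^d\leq p(n+dm)$.
\end{lemma}

\begin{proof}
Take disjoint sets $R_1,\dots,R_d$ of $m$ new elements each, which we call \emph{markers}.
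Choose a record, with a realizer $L$ that produces it.
For each $j$, choose a poset $Q_j$ of dimension at most $d$ on $R_j$, with a realizer $L^j$.

We define $d$ linear orders on $[n]\cup R_1\cup\dots\cup R_d$.
To get the $i^{th}$ one, insert the elements of $R_i$, in the order $L^i_i$, into the $m$ boundaries between the blocks of $L_i$.
Then append each set $R_j$ with $j\neq i$, in the order $L^j_i$.

The resulting poset restricts to $P(L)$ on $[n]$ and to $Q_j$ on $R_j$.
An element $x\in[n]$ precedes all of $R_i$ in every order except possibly the $i^{th}$.
So the number of elements of $R_i$ above $x$ in the poset is $m+1-\beta_i(x)$.
Thus the new poset determines the record and all the $Q_j$.
\end{proof}

As a first application, we show that $\alpha(n)$ decays at most exponentially.

\begin{lemma}\label{crude}
Let $b=(4d)^{-2d}$.
Then $\alpha(n)\geq b^n$ for all $n\geq1$.
\end{lemma}

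\begin{proof}
Put $\kappa=(4d)^{-2}$.
It suffices to prove $p(n)\geq(\kappa n)^{dn}$, which we do by induction.
The claim is trivial for $n<2d$.
Otherwise, let $m=\lfloor n/2d\rfloor\geq n/4d$.
Every map into $[m+1]^d$ is a block map, so $r(n-dm,m)\geq m^{d(n-dm)}$.
By Lemma~\ref{marker},
\[
p(n)\geq m^{d(n-dm)}(\kappa m)^{d^2m}\geq(n/4d)^{dn}\kappa^{dn/2}=(\kappa n)^{dn}.\qedhere
\]
\end{proof}

\subsection{The comparison}

For $M\geq 2$, we set
\[
K=\lceil\log M\rceil,\qquad m=\lceil2n/K\rceil,\qquad N=n+dm .
\]

\begin{proposition}\label{compare}
There is a function $\eps(M)=O(\log\log M/\log M)$ with the following property.
If $M$ is large, $n$ is large in terms of $M$, and $\sigma$ is a balanced slicing of order $M$ on $n$ positions, then
\[
\max\big(q(\sigma),\ n!\,u(n)\big)\leq n!^d\,e^{\eps(M)n}\,\alpha(N).
\]
\end{proposition}

\begin{proof}
Put $\gamma=2\log(4/b^2)/\log M$ and $\tau=\lceil\gamma n\rceil$.
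We take $M$ and $n$ so large that
\[
4dK\leq\sqrt M,\qquad \tau\leq n/4,\qquad N\leq2n,\qquad n\geq KM .
\]
Divide each slab into blocks of size at most $K$.
This can be done with at most $n/K+M\leq m+1$ blocks in each order, and we add empty blocks to get exactly $m+1$.
The block map of a realizer then determines its cell map.

Two distinct elements \emph{clash} in $L_i$ if they lie in the same block of $L_i$ and in the same slab of some $L_j$ with $j\neq i$.
Whether this happens depends only on the block map.
A realizer is \emph{crowded} if, for some $i$, at least $2\tau$ elements are involved in clashes in $L_i$.

\medskip\noindent\textbf{Step 1: crowded realizers are rare.}
Suppose that at least $2\tau$ elements are involved in clashes in $L_i$.
Then either $\tau$ of them clash with an earlier element of $L_i$, or $\tau$ of them clash with a later one.
By symmetry, we consider the first case.
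There are at most $2^nK^\tau$ ways to choose $\tau$ positions and, for each of them, an earlier partner position in the same block.

Fix such a choice and fix the orders $L_j$ for $j\neq i$.
Choose $L_i$ uniformly at random, and reveal the at most $2\tau$ positions involved from left to right.
When one of the $\tau$ chosen positions is revealed, its partner is already known.
At that point at least $n/2$ elements remain, and at most $2dn/M$ of them would produce the required clash.
So all $\tau$ clashes occur with probability at most $(4d/M)^\tau$.

The proportion of crowded realizers is therefore at most
\[
2d\cdot2^n\left(\frac{4dK}M\right)^{\tau}\leq2d\cdot2^nM^{-\gamma n/2}=2d\left(\frac{b^2}2\right)^n .
\]
For large $n$ this is at most $b^{2n}\leq b^N$.
By Lemma~\ref{crude}, there are at most $n!^d\alpha(N)$ crowded realizers.

\medskip\noindent\textbf{Step 2: a record nearly determines the class.}
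Let $L$ be a realizer that is not crowded.
Suppose we know its record and, for each $i$, the position within its block of every element involved in a clash in $L_i$.
Given the record, there are at most $K^{2d\tau}$ possibilities for these positions.
We claim that this information determines the class of $L$.

The cell map is known, so we have to orient each edge $\{x,y\}$ of each graph $G_{i,t}(\phi)$.
If $x$ and $y$ lie in different blocks of $L_i$, the block map does this.
If they clash in $L_i$, their positions are known.
In the remaining case, their cells are comparable and differ in every coordinate other than $i$.
So we may assume that $x$ precedes $y$ in every $L_j$ with $j\neq i$.
Then $x$ precedes $y$ in $L_i$ if and only if $x<y$ in $P(L)$.
This proves the claim, and together with Step 1 it gives
\begin{equation}\label{qr}
q(\sigma)\leq n!^d\alpha(N)+K^{2d\tau}\,r(n,m).
\end{equation}

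\medskip\noindent\textbf{Step 3: unlabeled posets.}
Choose one realizer for each isomorphism class of posets.
Its $n!$ relabelings are distinct, and either all or none of them are crowded.
Suppose that none is.
If a relabeling preserves the block map, then each element that it moves clashes in $L_1$ with its image.
So at most $K^{2\tau}$ relabelings preserve the block map, and the isomorphism class gives at least $n!/K^{2\tau}$ distinct records.
Different isomorphism classes give different realizers and different records.
Hence the right side of \eqref{qr} is also an upper bound for $n!\,u(n)$.

\medskip\noindent\textbf{Step 4: the number of records.}
By Lemmas~\ref{marker} and~\ref{crude},
\[
r(n,m)\leq\frac{p(N)}{p(m)^d}\leq n!^d\,\alpha(N)\,b^{-dm}\left(\frac{N!}{n!\,m!^d}\right)^{d}.
\]
The multinomial coefficient is at most $(eN/m)^{dm}\leq(eK)^{dm}$.
Since $m=O(n/K)$ and $\tau=O(n/\log M)$, the right side of \eqref{qr} is at most
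\[
n!^d\,\alpha(N)\exp\left(O\Big(\frac{\log K}{K}+\frac{\log K}{\log M}\Big)\,n\right).
\]
As $K=\lceil\log M\rceil$, this is the required bound.
\end{proof}

\section{The growth constant}\label{mainsec}

We can now combine the count of classes with the comparison.

\begin{theorem}\label{main}
For every $d\geq2$, there is a constant $c_d\in(0,1]$ such that
\[
p_d(n)=n!^d\,(c_d+o(1))^n\qquad\text{and}\qquad u_d(n)=n!^{d-1}(c_d+o(1))^n .
\]
With $\psi_M$ as in Definition~\ref{psidef}, we have $\log c_d\leq\psi_M$ for all $M$, and
\[
\log c_d=\psi_M+O\left(\frac{\log\log M}{\log M}\right)\qquad\text{as } M\to\infty.
\]
\end{theorem}

\begin{proof}
Since $p$ is non-decreasing, we have $\alpha(n+1)\geq\alpha(n)/(n+1)^d$.
So the upper and lower limits of $\frac1n\log\alpha(n)$ can be computed along any increasing sequence of integers with bounded gaps.

Using the multiples of $M$, we obtain from \eqref{pq} and Proposition~\ref{classcount}(1) that
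\[
\limsup_{n\to\infty}\frac1n\log\alpha(n)\leq\psi_M .
\]

Now let $M$ be large and let $w\in W_M$ be rational.
Let $n$ run through the multiples of a common denominator of the entries of $w$.
Propositions~\ref{classcount}(2) and~\ref{compare} give
\[
\log\alpha(N)\geq n\big(\Psi_M(w)-\eps(M)\big)-o(n)\geq N\big(\Psi_M(w)-\eps(M)\big)-o(N),
\]
where the second inequality uses \eqref{psineg} and $n\leq N$.
The values of $N$ have bounded gaps.
Rational points are dense in $W_M$ and $\Psi_M$ is continuous, so
\[
\liminf_{n\to\infty}\frac1n\log\alpha(n)\geq\psi_M-\eps(M).
\]
Letting $M\to\infty$ shows that the upper and lower limits agree.
Their common value is finite by Lemma~\ref{crude}, and we call it $\log c_d$.
The two displayed bounds give the statements about $\psi_M$.

Finally, Proposition~\ref{compare} shows that for every large $M$,
\[
p(n)\leq n!\,u(n)\leq n!^d\,e^{\eps(M)n}\,c_d^{\,N+o(n)}\leq n!^d\,e^{\eps(M)n}\,c_d^{\,n+o(n)} .
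\]
Letting $M\to\infty$ gives the result for $u_d(n)$.
\end{proof}

\begin{example}
If $d=2$, then no two letters commute.
So the first inequality in \eqref{psineg} is an equality, and the uniform vector gives $\psi_M=0$ for every $M$.
Hence $c_2=1$, in agreement with Theorem~\ref{dimtwo}.
\end{example}

\section{Estimates for the constant}\label{estsec}

\subsection{Fixed dimension}

We first show that dimension two is the only case in which the trivial bound $n!^d$ is correct at the exponential scale.

\begin{theorem}\label{lessone}
For $d\geq3$, we have $c_d<1$.
\end{theorem}

\begin{proof}
It suffices to show that $\psi_2<0$.
By \eqref{psineg}, $\Psi_2(w)<0$ unless $w$ is uniform.
Since $d\geq3$, the alphabet $C=[2]^{d-1}$ has two commuting letters $a$ and $a'$.
Order the alphabet linearly with $a$ before $a'$.
The lexicographically least word of a trace has no factor $a'a$, so there are at most $(|C|^2-1)^j$ traces of length $2j$.
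By Lemma~\ref{hlem},
\[
h(\nu)\leq\tfrac12|\nu|\log(|C|^2-1)<|\nu|\log|C|
\]
for every non-zero $\nu$.
So the first inequality in \eqref{psineg} is strict when $w$ is uniform.
Thus $\Psi_2$ is negative on the compact set $W_2$.
\end{proof}

Evaluating the variational formula at the uniform vector gives a bound in the other direction.

\begin{proposition}\label{unif}
We have
\[
\log c_d\geq d\int_{[0,1]^{d-1}}\log\Big(\prod_jx_j+\prod_j(1-x_j)\Big)\,dx .
\]
In particular, $c_3\geq e^{3\pi^2/8-6}>0.1$.
\end{proposition}

\begin{proof}
Let $D(a)$ be the number of letters comparable with $a\in C$, and let $\mathbf 1$ be the content in which every letter occurs once.
Build the graph of a slab of content $r\mathbf 1$ in $r$ rounds, adding one vertex per letter in each round.
A vertex with letter $a$ added in round $j$ has at least $(j-1)D(a)$ earlier neighbors.
By Lemma~\ref{aobounds} and \eqref{aoT},
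\[
T(r\mathbf 1)\,r!^{|C|}\geq\prod_aD(a)^{r-1}(r-1)!\,,
\]
so that $h(\mathbf 1)\geq\sum_a\log D(a)$.
For the uniform vector $w$, this gives
\[
\Psi_M(w)\geq\frac d{|C|}\sum_{a\in C}\log\frac{D(a)}{|C|}.
\]
Identify the letters with the cubes of side $1/M$ in $[0,1]^{d-1}$.
If $x$ lies in the cube $a$, then the points comparable with $x$ lie in cubes comparable with $a$.
Hence $D(a)/|C|\geq\prod_jx_j+\prod_j(1-x_j)$, and the first claim follows from Theorem~\ref{main}.

For $d=3$, the argument of the logarithm is $(1+yz)/2$, where $y=2x_1-1$ and $z=2x_2-1$.
The integral is therefore
\[
-\log2-\frac12\sum_{k\geq1}\frac1{k(2k+1)^2}=\frac{\pi^2}8-2 .\qedhere
\]
\end{proof}

\subsection{Large dimension}

For large $d$, the bound of Proposition~\ref{unif} is only $e^{-O(d^2)}$.
The true order is much larger.

\begin{theorem}\label{larged}
For every $d\geq2$,
\[
\frac1{(8d)^d}\leq c_d\leq\frac{e^d}{d!}\binom{2d}d\leq\left(\frac{4e^2}d\right)^d .
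\]
\end{theorem}

\begin{proof}
We begin with the upper bound.
Take an even slicing of order $M$ and a cell map $\phi$, with $n_v$ elements in the cell $v$.
Let $D_i(v)$ be the number of elements $y$ such that $\phi_i(y)=v_i$ and $\phi(y)$ is comparable with $v$.
This number depends only on the type of $\phi$.
By Lemma~\ref{aobounds} and the multinomial theorem, the number of classes of this type is at most
\[
\frac{n!}{\prod_vn_v!}\prod_v\Big(\prod_iD_i(v)\Big)^{n_v}\leq S^n,\qquad\text{where } S=\sum_v\prod_iD_i(v).
\]
Here $S$ counts the tuples $(y_1,\dots,y_d)$ for which every $\phi(y_i)$ is comparable with the cell $v=(\phi_1(y_1),\dots,\phi_d(y_d))$.
At most $d^3n^d/M$ tuples have two entries in a common slab of some order.

Consider one of the other tuples.
Let $I$ be the set of $i$ with $\phi(y_i)\leq v$, and put $Y=\{y_i\mid i\in I\}$ and $Y'=\{y_i\mid i\notin I\}$.
For $i\in I$, the entry $y_i$ is the unique element of $Y$ maximizing $\phi_i$.
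For $i\notin I$, it is the unique element of $Y'$ minimizing $\phi_i$.
So the tuple is determined by $(I,Y,Y')$, and
\[
S\leq\frac{d^3n^d}M+\sum_{s=0}^d\binom ds\binom ns\binom n{d-s}\leq n^d\left(\frac{d^3}M+\frac1{d!}\binom{2d}d\right).
\]
The number of types is polynomial in $n$.
The upper bound follows from \eqref{pq} and Stirling's formula, on letting $n\to\infty$ and then $M\to\infty$.

For the lower bound, let $n=d(2^{J+1}-1)$.
Split $[n]$ into layers $V_0,\dots,V_J$ with $|V_k|=d2^k$, and split each $V_k$ into sets $V_{k,1},\dots,V_{k,d}$ of size $2^k$.
With $V_{-1,i}=\emptyset$, put
\[
B_{k,i}=(V_k\setminus V_{k,i})\cup V_{k-1,i}\quad(0\leq k<J),\qquad B_{J,i}=V_J\cup V_{J-1,i}.
\]
We consider realizers in which $L_i$ lists $B_{0,i},\dots,B_{J,i}$ one after another, each in an arbitrary order.

Fix $k\geq1$ and $i$, and write $Y=V_{k-1,i}$ and $X=B_{k,i}\setminus Y$.
In every $L_j$ with $j\neq i$, all of $Y$ precedes all of $X$.
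So the poset reveals which elements of $Y$ precede which elements of $X$ in $L_i$.
We count the possibilities for this relation.
Let $s=|Y|=2^{k-1}$, and note that $|X|\geq s$.
We can alternate $Y$ with a fixed $s$-subset of $X$ in $s!^2$ ways, and then put each remaining element of $X$ into one of the $s+1$ gaps of $Y$.
These choices give distinct relations, and their number is
\[
s!^2(s+1)^{|X|-s}\geq(s/e)^{|B_{k,i}|}.
\]
The choices for different pairs $(k,i)$ are independent.

Let $N_k=\sum_i|B_{k,i}|$.
Then $\sum_{k\geq1}N_k=dn-O(1)$, and $N_k\leq d^22^k$ for $k<J$.
The latter implies $\sum_k(J-k)N_k\leq dn+O(1)$.
Therefore
\[
\log p(n)\geq\sum_{k\geq1}N_k\log\frac{2^{k-1}}e\geq dn\log\frac{2^{J-2}}e-O(\log n)\geq dn\log\frac n{8de}-O(\log n).
\]
Since the limit defining $c_d$ exists, we conclude that $c_d\geq(8d)^{-d}$.
\end{proof}

\section{Random orders}\label{randsec}

A uniformly random realizer spreads its elements almost equally over the cells.
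We now show that, for $d\geq3$, very few posets admit such a realizer.
The reason is that an element near the bottom corner of $[M]^d$ is comparable with almost every cell.
Adding such an element increases the count by more than the average rate $c_d$ allows.

\begin{theorem}\label{singular}
Let $d\geq3$.
There are $\eta>0$ and families $\mathcal F_n$ of posets on $[n]$ such that
\begin{enumerate}
\item the intersection of $d$ independent uniformly random linear orders of $[n]$ belongs to $\mathcal F_n$ with probability tending to $1$, and
\item $|\mathcal F_n|\leq e^{-\eta n}p_d(n)$ for all large $n$.
\end{enumerate}
In particular, the total variation distance between the random order and a uniformly random poset of dimension at most $d$ tends to $1$.
\end{theorem}

\begin{proof}
By Theorem~\ref{lessone}, we can choose $\theta\in(0,1/4]$ and $\delta\in(0,1/d)$, with $1/\delta$ an integer, such that
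\[
\rho=\frac{(1-\theta)^d(1-d\delta)^d}{(1+2\theta)(1+\theta)^d}>c_d .
\]
Choose a multiple $M$ of $1/\delta$ so large that Proposition~\ref{compare} applies and
\begin{equation}\label{Mchoice}
4\,\eps(M)<\theta\delta^d\log(\rho/c_d).
\end{equation}
For each $n$, fix a slicing whose slabs have size $\lfloor n/M\rfloor$ or $\lceil n/M\rceil$.
Call a cell map for this slicing \emph{flat} if every cell contains between $(1-\theta)n/M^d$ and $(1+\theta)n/M^d$ elements.
Let $\mathcal F_n$ consist of the posets that have a realizer with a flat cell map.

In a random realizer, the cells of two distinct elements are asymptotically uniform and independent.
So (1) follows from Chebyshev's inequality.
For (2), we use $|\mathcal F_n|\leq X$, where $X$ is the sum of $A(\phi)$ over all flat $\phi$.

Let $k=\lfloor\theta\delta^dn\rfloor$ and $n'=n+k$.
We extend a flat cell map $\phi$ to a cell map $\phi'$ on $[n']$ as follows.
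Choose $k$ labels for new elements, relabel the old elements in increasing order, and assign each new element a cell in the \emph{corner} $[\delta M]^d$.
We keep only the assignments in which no slab receives more than $2k/(\delta M)$ new elements.
By the law of large numbers, for large $n$ these make up at least half of the $(\delta M)^{dk}$ assignments.
The slicing of $\phi'$ is then balanced.

In each of its $d$ slabs, a new element is adjacent to all old elements whose other coordinates exceed $\delta M$.
There are at least $(1-\theta)(1-d\delta)n/M$ of these.
By Lemma~\ref{aobounds},
\[
A(\phi')\geq A(\phi)\left(\frac{(1-\theta)(1-d\delta)n}M\right)^{dk}.
\]
Under $\phi'$, the corner contains at most $s=\lfloor(1+2\theta)\delta^dn\rfloor\leq n'$ elements.
So each $\phi'$ is produced at most $\binom sk$ times.
We use
\[
\binom{n'}k\Big/\binom sk\geq\left(\frac{n'}s\right)^k\qquad\text{and}\qquad \frac{n'!}{n!}\leq\big((1+\theta)n\big)^k .
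\]
Summing over the distinct maps $\phi'$, we get
\[
\sum_{\phi'}A(\phi')\geq\frac X2\left(\frac{(1-\theta)^d(1-d\delta)^dn^d}{1+2\theta}\right)^k\geq\frac X2\,\rho^k\,\frac{n'!^d}{n!^d}.
\]

On the other hand, there are only polynomially many balanced slicings of order $M$ on $n'$ positions.
By Proposition~\ref{compare} and Theorem~\ref{main},
\[
\sum_{\phi'}A(\phi')\leq n'!^d\,c_d^{\,n'}\,e^{\eps(M)n'+o(n)} .
\]
Combining the two bounds and using $n'\leq2n$ gives
\[
X\leq n!^d\,c_d^{\,n}\,(c_d/\rho)^k\,e^{2\eps(M)n+o(n)} .
\]
By \eqref{Mchoice} and Theorem~\ref{main}, this proves (2) with $\eta=\frac14\theta\delta^d\log(\rho/c_d)$.
\end{proof}

\section{Concluding remarks}

Several questions are left open by our results.
The most immediate one is the value of $c_3$, which we have only placed between $0.1$ and $1$.
The maxima $\psi_M$ converge slowly, so it would be useful to have a continuous version of the variational problem.
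A unique maximizer for that problem should describe the typical shape of a poset of dimension at most $d$.

Theorem~\ref{larged} suggests that $d\,c_d^{1/d}$ has a limit as $d\to\infty$.
We do not know this.
Nor do we know the order of the subexponential factor $p_d(n)/(n!^dc_d^n)$ for $d\geq3$.

Lastly, one can ask for the growth constants of other classes defined by several linear orders, such as graphs of boxicity at most $d$ or posets of interval dimension at most $d$.
Moves and traces make sense for these classes as well.
What is needed in each case is a substitute for the markers of Lemma~\ref{marker}.

\end{document}
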